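\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\op}{\operatorname{Op}^w}
\newcommand{\wpr}{\mathbin{\#}}
\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fy}{\varphi}
\newcommand{\cdo}{\,\cdot\,}
\newcommand{\mascP}{\mathscr P}
\newcommand{\mascS}{\mathscr S}
\newcommand{\maclA}{\mathcal A}
\newcommand{\maclH}{\mathcal H}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bT}{\mathbf T}
\newcommand{\bS}{\mathbf S}
\newcommand{\bQ}{\mathbf Q}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\begin{document}

\title[Sharp Weyl--H\"ormander calculus for Gevrey symbols]
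{Sharp Weyl--H\"ormander calculus for Gevrey symbols, and the necessity
of temperance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be a slowly varying metric on the phase space which satisfies the
uncertainty principle. We prove that Weyl products of symbols of Gevrey order
$s>1$ with respect to $g$ have Gevrey order $t$, if and only if $g$ satisfies
a triangle inequality with exponent $t/s$. With unspecified exponent this
inequality is equivalent to H\"ormander's temperance condition, and we show
that temperance is necessary for $S(1,g)$ to be an algebra.

For every geodesically temperate metric we then prove a Wiener lemma for
Gevrey symbols, construct one-parameter groups of infinite order, and deduce
lifting properties. The exact loss of Gevrey regularity is computed for the
$(\rho,\delta)$, SG and Shubin classes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec0}

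A class of symbols carries an exact calculus if the composition of two of its
Weyl operators again has its symbol in the class, with no remainder discarded.
For example, the smooth functions on $W=\rr{2d}$ whose derivatives of all
orders are bounded form an algebra under the Weyl product $\wpr$. Exactness is
needed when one asks for true inverses rather than parametrices, and for
isomorphisms (liftings) between function spaces. (See Section \ref{sec1} for
notation.)

The general framework for such calculi is due to H\"ormander \cite{Ho0,Ho}.
For a Riemannian metric $g$ on $W$ and the symplectic form $\sigma$, let
$$
|T|_X=g_X(T)^{1/2},\qquad
|T|_X^\sigma=\sup_{|S|_X\le1}|\sigma(S,T)|,\qquad
h_g(X)=\sup_{T\ne0}\frac{|T|_X}{|T|^\sigma_X},
$$
and let $|a|^g_m(X)$ be the supremum of
$|\partial_{S_1}\cdots\partial_{S_m}a(X)|$ over $|S_j|_X\le1$. The class
$S(\omega,g)$ is given by the conditions $|a|^g_m\le C_m\omega$. The metric is
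called \emph{feasible} if it is slowly varying and $h_g\le1$. These two
conditions are local. H\"ormander proved that $S(1,g)$ is an algebra when $g$
also satisfies a global condition, \emph{temperance}. For such metrics Bony and
Chemin \cite{BoCh} constructed one-parameter groups $a_\tau\in
S(\omega^\tau,g)$, which lift the associated Sobolev spaces. Under an
additional \emph{geodesic temperance}, the algebra $S(1,g)$ is closed under
inversion \cite{BoCh,Bo,Le}.

Weights of faster than polynomial growth lead to the Gevrey classes
$\Gamma^{(\omega)}_s(g)$, which consist of all $a\in C^\infty(W)$ such that
\begin{equation}\label{Eq:GevNorm}
\|a\|_{s,h,\omega}=\sup_{m\ge0}\,\sup_{X\in W}
\frac{|a|^g_m(X)}{h^m\,m!^s\,\omega(X)}
\end{equation}
is finite for some $h>0$. We omit $\omega$ from the notation when $\omega=1$.
For the constant euclidean metric these classes carry an exact calculus, by
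Cappiello and Toft \cite{CaTo}. For the same metric, Abdeljawad, Coriasco and
Toft \cite{ACT} established the Gevrey version of the Bony--Chemin groups, and
used it to extend the lifting theorem of Gr\"ochenig and Toft \cite{GrTo} to
subexponential weights.

The situation is different for variable metrics. Gevrey calculi have been
developed for particular families of metrics, starting with Boutet de Monvel and
Kr\'ee \cite{BoKr} (see also \cite{AsJo,CaRo,Pr,Ta}). As a rule they identify
products only modulo regularising operators. As far as we know, it has not been
determined which metrics give an exact calculus, neither for Gevrey symbols nor
for smooth ones.

We answer both questions for feasible metrics. The answers are expressed by the
length of a chord, measured at its midpoint,
$$
D(P,Q)=|P-Q|^\sigma_{(P+Q)/2}.
$$
We say that $g$ satisfies the \emph{triangle condition} $(\mathrm T_N)$ if
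\begin{equation}\tag{$\mathrm T_N$}
D(P_0,P_2)\le C\big(1+D(P_0,P_1)+D(P_1,P_2)\big)^N,
\end{equation}
and the \emph{polygon condition} $(\mathrm P_N)$ if
\begin{equation}\tag{$\mathrm P_N$}
D(P_0,P_k)\le C\Big(k+\sum_{j=1}^kD(P_{j-1},P_j)\Big)^N,
\end{equation}
with $C$ independent of $k\ge1$ and of the points $P_j\in W$. Either condition
forces $N\ge1$. Our first main result is the following.

\begin{thm}\label{Thm:Main1}
Let $g$ be feasible and let $s,t>1$. Then the following is true:
\begin{enumerate}
\item $S(1,g)\wpr S(1,g)\subseteq S(1,g)$ if and only if $g$ is temperate,
and this holds if and only if $(\mathrm T_N)$ holds for some $N$;

\item $\Gamma_s(g)\wpr\Gamma_s(g)\subseteq\Gamma_t(g)$ if and only if
$(\mathrm T_{t/s})$ holds.
\end{enumerate}
\end{thm}

Part (1) contains the converse of H\"ormander's composition theorem. Part (2)
gives every temperate feasible metric an exact Gevrey calculus, and determines
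its optimal index. The loss in the index is carried by an exponentially small
term. More precisely, for $s\le t$ let $\Gamma^{(\omega)}_{s|t}(g)\subseteq
\Gamma^{(\omega)}_t(g)$ be the set of all
\begin{equation}\label{Eq:TwoIndex}
a'+a'',\qquad a'\in\Gamma_s^{(\omega)}(g),\quad
a''\in\Gamma_t^{(\omega\exp(-ch_g^{-\theta}))}(g)
\quad\text{for some } c,\theta>0.
\end{equation}
Then the products in (2) belong to $\Gamma_{s|t}(g)$. The version with weights
of infinite order is Theorem \ref{Thm:Comp}.

The condition $(\mathrm P_N)$ holds for some $N$ exactly when $g$ is
geodesically temperate in the sense of Bony (Lemma \ref{Lemma:Temp}). This
includes all metrics of Beals--Fefferman type \cite[Theorem 5]{Bo}. Our second
main result is the Gevrey version of the Bony--Chemin theory for all these
metrics. Here $\mascP^0_t(g)$ is the class of subexponential weights in
Definition \ref{Def:Weights}.

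\begin{thm}\label{Thm:Main2}
Let $g$ be feasible and satisfy $(\mathrm P_N)$, and let $s>1$. Then the
following is true:
\begin{enumerate}
\item if $a\in\Gamma_s(g)$ and $\op(a)$ is invertible on $L^2(\rr d)$, then
$\op(a)^{-1}=\op(b)$ for some $b\in\Gamma_{s|Ns}(g)$. The same holds for square
matrices of symbols;

\item if $\omega\in\mascP^0_{N^2s}(g)$, then there are real symbols
$a_\tau\in\Gamma^{(\omega^\tau)}_{s|Ns}(g)$, $\tau\in\mathbf R$, such that
$a_0=1$ and $a_\tau\wpr a_{\tau'}=a_{\tau+\tau'}$.
\end{enumerate}
\end{thm}

For the standard metrics the least exponents in $(\mathrm T_N)$ and
$(\mathrm P_N)$ agree, and are as follows.
\begin{equation}\label{Eq:Table}
\begin{array}{l|l|c}
\text{class}&\text{metric}&N\\ \hline
\text{Shubin, }0\le\rho\le1&\langle X\rangle^{-2\rho}|dX|^2
&1+\rho-\rho^2\\[.5ex]
\text{SG}&\langle x\rangle^{-2}|dx|^2+\langle\xi\rangle^{-2}|d\xi|^2&2\\[.5ex]
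S_{\rho,\delta},\ 0\le\delta\le\rho\le1,\ \delta<1&
\langle\xi\rangle^{2\delta}|dx|^2+\langle\xi\rangle^{-2\rho}|d\xi|^2&
1+\frac{\rho}{1-\delta}
\end{array}
\end{equation}
In each case the index $Ns$ is optimal, both for products and for inverses of
systems. Among isotropic metrics, only the euclidean metric and
$\langle X\rangle^{-2}|dX|^2$ give Gevrey algebras (Proposition
\ref{Prop:Isotropic}). In contrast to \cite{ACT}, we do not treat the endpoint
$s=1$ or classes of Beurling type.

The positive results come from one estimate for products of $k$ symbols, with
constant $C^k$ and with a Gevrey index which does not depend on $k$. It is
obtained as follows:
\begin{enumerate}
\item the stationary points for a $k$-fold Weyl product are polygons whose
sides have their midpoints in the supports of the factors;

\item if there is no short polygon of this kind, then the Hahn--Banach theorem
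supplies one direction in $W^{k+1}$ along which we may integrate by parts, with
bounds which do not depend on the dimension;

\item $(\mathrm T_N)$ or $(\mathrm P_N)$ turns the resulting decay into decay
of the local Fourier transforms of the product.
\end{enumerate}
The midpoint description in (1) is classical (cf. \cite{Oz}). Step (2) adapts
H\"ormander's treatment of Gauss transforms \cite[Section 18.4]{Ho} to an
unbounded number of factors. The summation over the factors follows Bony, Chemin
and Lerner \cite{BoCh,BoLe}. Long products in Gevrey $(\rho,\delta)$ classes
were estimated by Taniguchi \cite{Ta}, and the interpolation which leads from
long products to inverses is in the spirit of Jaffard \cite{Ja}.

Section \ref{sec1} collects facts on metrics, weights and Weyl products. The
estimate for long products is proved in Section \ref{sec2}, Theorem
\ref{Thm:Main1} in Section \ref{sec3}, and Theorem \ref{Thm:Main2} in Section
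\ref{sec4}. In Section \ref{sec5} we deduce lifting properties for modulation
spaces adapted to $g$. Section \ref{sec6} contains the examples.

\section{Preliminaries}\label{sec1}

In this section we fix the notation and prove some elementary facts. The letters
$C$, $c$ and $M$ denote positive constants which may change from line to line.
They never depend on points of $W$, on summation indices, or on the number $k$ of
factors. We write $A\lesssim B$ if $A\le CB$, and $A\asymp B$ if
$A\lesssim B\lesssim A$.

\subsection{Metrics}
Let $\sigma(X,Y)=\langle y,\xi\rangle-\langle x,\eta\rangle$ when $X=(x,\xi)$
and $Y=(y,\eta)$. Throughout the paper $g$ is Borel measurable and feasible.
That is, $|T|_X\le|T|^\sigma_X$, and there are $r,C_0>0$ such that
\begin{equation}\label{Eq:Slow}
C_0^{-1}|T|_X\le|T|_Y\le C_0|T|_X\quad\text{when}\quad|Y-X|_X\le2r .
\end{equation}
We let $U_X$ and $U_X^*$ be the closed $g_X$-balls with centre $X$ and radii $r$
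and $2r$. The metric is \emph{temperate} if
\begin{equation}\label{Eq:Temp}
\big(|T|_Y/|T|_X\big)^{\pm1}\le C(1+|X-Y|_X^\sigma)^M .
\end{equation}
By duality, \eqref{Eq:Slow} and \eqref{Eq:Temp} are equivalent to the same
bounds for $|T|^\sigma_Y/|T|^\sigma_X$. Following \cite{Bo}, a temperate metric
is \emph{geodesically temperate} if \eqref{Eq:Temp} also holds with the
Riemannian distance for $g^\sigma$ between $X$ and $Y$ in place of
$|X-Y|^\sigma_X$.

Any three points $X$, $Y$, $Z$ are the midpoints of the sides $[P_0,P_1]$,
$[P_1,P_2]$, $[P_0,P_2]$ of a unique triangle. Hence $(\mathrm T_N)$ is
equivalent to
\begin{equation}\label{Eq:ThreePoint}
|X-Y|^\sigma_Z\le C\big(1+|Y-Z|_X^\sigma+|Z-X|^\sigma_Y\big)^N,
\qquad X,Y,Z\in W.
\end{equation}

\begin{lemma}\label{Lemma:Temp}
The following is true:
\begin{enumerate}
\item if $g$ is temperate, then $(\mathrm T_N)$ holds for some $N$. Conversely,
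if \eqref{Eq:ThreePoint} holds for some $N>0$ whenever $Y\in U_X$, then $g$ is
temperate;

\item $g$ is geodesically temperate if and only if $(\mathrm P_N)$ holds for
some $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $g$ be temperate and $R=1+|Y-Z|_X^\sigma+|Z-X|^\sigma_Y$. By comparing
both $g_X$ and $g_Y$ with $g_{X+Y-Z}$ we get
\begin{equation}\label{Eq:XYComp}
\big(|T|_Y/|T|_X\big)^{\pm1}\le CR^M.
\end{equation}
Hence $|Z-X|_X^\sigma\le CR^M$, and $g_Z$ is also comparable to $g_X$ up to a
power of $R$. Now \eqref{Eq:ThreePoint} follows from $X-Y=(X-Z)+(Z-Y)$.

For the converse take $Y=X+T$ with $|T|^\sigma_X=r$, so that $Y\in U_X$. By
\eqref{Eq:ThreePoint}, \eqref{Eq:Slow} and homogeneity,
$$
|T|_Z^\sigma\le C(1+|X-Z|^\sigma_X)^N|T|^\sigma_X,\qquad X,Z,T\in W.
$$
In particular $|X-Z|_Z^\sigma\le C(1+|X-Z|_X^\sigma)^{N+1}$. The opposite
bound in \eqref{Eq:Temp} follows by interchanging $X$ and $Z$.

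(2) Let $g$ be geodesically temperate and $R=k+\sum D(P_{j-1},P_j)$. By
\eqref{Eq:Temp} the polygonal line $P_0\cdots P_k$ has $g^\sigma$-length at most
$CR^M$. Along this line $g$ is therefore comparable to $g_{P_0}$ up to a power
of $R$. Thus $|P_k-P_0|^\sigma_{P_0}\le CR^M$, and \eqref{Eq:Temp} gives
$(\mathrm P_N)$.

Conversely, $(\mathrm P_N)$ implies temperance by (1). On a curve from $X=P_0$
to $Y$ of $g^\sigma$-length $l$, let $P_{j+1}$ be the first point after $P_j$
with $|P_{j+1}-P_j|^\sigma_{P_j}=r$, or $Y$ if there is no such point. The arc
between them lies in $U_{P_j}$. Hence $D(P_j,P_{j+1})\le C$, and $Y$ is reached
after at most $C(1+l)$ steps. This gives $D(X,Y)\le C(1+l)^N$, and it remains to
compare $g_X$ and $g_Y$ with $g_{(X+Y)/2}$.
\end{proof}

\subsection{Weight functions and partitions of unity}

\begin{defn}\label{Def:Weights}
A positive function $\omega$ on $W$ is \emph{$g$-continuous} if
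$\omega(Y)\asymp\omega(X)$ for $Y\in U_X^*$. The set $\mascP^0_t(g)$ consists of
all $g$-continuous $\omega$ such that for every $\ep>0$,
$$
|\log\omega(X+T)-\log\omega(X)|\le C_\ep+\ep\,(|T|_X^\sigma)^{1/t},
\qquad X,T\in W.
$$
\end{defn}

These classes decrease with $t$, and contain H\"ormander's temperate weights.
For the euclidean metric they are the classes $\mascP^0_{E,t}$ in \cite{ACT}.

All cutoff functions below are chosen to be of Gevrey order $s$ for every $s>1$,
which is possible by the Denjoy--Carleman theorem. Fix such an even function
$\chi\colon\mathbf R\to[0,1]$, supported in $[-1,1]$ and equal to $1$ on
$[-\frac12,\frac12]$, and let $\chi_Z(Y)=\chi(|Y-Z|_Z/r)$. By
\cite[Lemma 18.4.4]{Ho} there are points $Z_1,Z_2,\dots$ such that the balls
$U_{Z_\nu}$ have bounded overlap, and the concentric balls of radius $r/4$ cover
$W$. We set
$$
\psi_\nu(Y)=\chi(2|Y-Z_\nu|_{Z_\nu}/r),\qquad
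\fy_\nu=\psi_\nu\prod_{\mu<\nu}(1-\psi_\mu).
$$
Then $\sum\fy_\nu=1$ and $\fy_\nu\chi_{Z_\nu}=\fy_\nu$.

As in \cite{BoLe}, we measure the separation of two balls by
$$
\Delta(X,Y)=\inf\{\,|P-X'|_X^\sigma+|P-Y'|^\sigma_Y\,;\,
P\in W,\ X'\in U^*_X,\ Y'\in U_Y^*\,\}.
$$

\begin{lemma}\label{Lemma:Count}
Let $g$ be temperate. Then for $X\in W$ and $R\ge1$ there are at most $CR^M$
indices $\nu$ with $\Delta(X,Z_\nu)\le R$. If $\omega\in\mascP^0_t(g)$, then
$$
|\log\omega(X)-\log\omega(Y)|\le C_\ep+\ep\,\Delta(X,Y)^{1/t}
\quad\text{for every }\ep>0.
$$
\end{lemma}

\begin{proof}
We compare $g$ and $\omega$ successively at the points $X,X',P,Y',Y$. This gives
the second assertion. It also shows that $g_X$ and $g_{Z_\nu}$ are comparable up
to $CR^M$ when $\Delta(X,Z_\nu)\le R$. Since $h_g\le1$, the ball $U_{Z_\nu}$ is
then contained in $\{|\cdo-X|_X\le CR^M\}$, and its $g_X$-volume is at least
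$cR^{-M}$. The first assertion follows from the bounded overlap.
\end{proof}

\subsection{Pseudo-differential operators}
Let $\op(a)$ be the Weyl operator with symbol $a$, so that
$\op(a\wpr b)=\op(a)\op(b)$. We use the following facts from
\cite[Theorems 18.5.4 and 18.6.3]{Ho}, valid for temperate $g$. The map $\op$ is
continuous from $S(1,g)$ to the bounded operators on $L^2(\rr d)$. For temperate
weights, $\wpr$ is continuous from $S(\omega_1,g)\times S(\omega_2,g)$ to
$S(\omega_1\omega_2,g)$, and on bounded sets it is also continuous for the
$C^\infty$ topology.

Let $e_T(X)=e^{i\sigma(X,T)}$. Then $\op(e_T)$ is unitary, and
\begin{equation}\label{Eq:CCR}
e_S\wpr e_T=e^{i\sigma(S,T)/2}e_{S+T}.
\end{equation}
For $F\in\mascS(W^n)$ we define $\widehat F$ and $\|F\|_A$ by
$$
F=\int\widehat F(\bT)\,e_{T_1}\otimes\cdots\otimes e_{T_n}\,d\bT,
\qquad \|F\|_A=\|\widehat F\|_{L^1}.
$$
This norm is invariant under affine changes of variables. It is multiplicative
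for tensor products, and submultiplicative for pointwise products and Weyl
products. For $n=1$ it dominates both $\|F\|_{L^\infty}$ and the operator norm
$\|\op(F)\|$.

\subsection{Symbols with Gevrey regularity}
A subset of $\Gamma_s^{(\omega)}(g)$ is called bounded if it is bounded in one of
the norms \eqref{Eq:GevNorm}. Let $\maclA_{s,h}(X)$ be the set of all smooth $a$,
supported in $U_X$, such that
$$
|\partial_{S_1}\cdots\partial_{S_m}a|\le h^mm!^s
\quad\text{when}\quad m\ge0,\ |S_j|_X\le1.
$$
By the Leibniz rule, if $\omega$ is $g$-continuous, then
\begin{equation}\label{Eq:Pieces}
\fy_\nu a\in C\,\omega(Z_\nu)\|a\|_{s,h,\omega}\,\maclA_{s,h'}(Z_\nu),
\end{equation}
with $C$ and $h'$ independent of $a$ and $\nu$. In $g_X$-orthonormal coordinates,
the $A$-norm of a function supported in $U_X$ is controlled by $2d+1$
derivatives. Hence
\begin{equation}\label{Eq:AtomA}
\|\partial_S^ma\|_A\le C^{m+1}m!^s|S|_X^m,\qquad a\in\maclA_{s,h}(X).
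\end{equation}

Regularity will be read off from the short-time Fourier transform
$$
Va(Z,T)=|U_Z|^{-1}\int a\,\chi_Z\,e_{-T}\,dY ,
$$
where $|U_Z|$ is the Lebesgue measure of $U_Z$ (cf. \cite{PiPr} for the smooth
case). For $N\ge1$ and $\theta>0$ we let
$$
E(Z,T)=(|T|^\sigma_Z)^{1/N}+\min\big(|T|_Z^\sigma,\,h_g(Z)^{-\theta}\big).
$$

\begin{lemma}\label{Lemma:STFT}
Let $s>1$, let $\omega$ be $g$-continuous, and let $a$ be a continuous function
such that
$$
|Va(Z,T)|\le B\,\omega(Z)e^{-cE(Z,T)^{1/s}},\qquad Z,T\in W.
$$
Then $a\in\Gamma^{(\omega)}_{s|Ns}(g)$, and $\|a\|_{Ns,h,\omega}\le CB$ with $C$
and $h$ independent of $a$, $B$ and $\omega$.
\end{lemma}

\begin{proof}
Let $d_ZT$ be the Lebesgue measure normalised by $g_Z^\sigma$. Fourier's
inversion formula reads
\begin{equation}\label{Eq:Inversion}
\chi_Za=C_{d,r}\int Va(Z,T)\,e_T\,d_ZT.
\end{equation}
We have $|\partial_Se_T|\le|S|_Z|T|_Z^\sigma$ and
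$\int_{\rr{2d}}|T|^me^{-c|T|^{1/t}}dT\le C^{m+1}m!^t$. The norm estimate follows
by differentiating \eqref{Eq:Inversion} at $Z$ and taking $t=Ns$.

Next write $a=\sum\fy_\nu\cdot\chi_{Z_\nu}a$, and split the integral
\eqref{Eq:Inversion} for $Z=Z_\nu$ at $|T|^\sigma_Z=h_g(Z)^{-\theta}$. In the
inner part $E\ge|T|_Z^\sigma$, and in the outer part
$E=(|T|_Z^\sigma)^{1/N}+h_g(Z)^{-\theta}$. Since $\omega$ and $h_g$ are
$g$-continuous, the sums of the inner and of the outer parts give
\eqref{Eq:TwoIndex}, with $\theta/s$ in place of $\theta$.
\end{proof}

\section{Confinement of long Weyl products}\label{sec2}

In this section we estimate the Weyl product of arbitrarily many symbols, each
of them supported in one ball.

Let $Z\in W$ and $\bX=(X_1,\dots,X_k)\in W^k$, and set $X_0=Z$. The sides and
the midpoints of a polygon $P_0,\dots,P_k$ are denoted by
$$
T_j=P_j-P_{j-1},\quad Q_j=\tfrac12(P_{j-1}+P_j)\quad(1\le j\le k),
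\qquad Q_0=\tfrac12(P_0+P_k).
$$
The polygon is freely determined by $Q_0,T_1,\dots,T_k$, and
\begin{equation}\label{Eq:Midpoints}
Q_j=Q_0+\frac12\sum_{1\le i<j}T_i-\frac12\sum_{j<i\le k}T_i,\qquad 1\le j\le k.
\end{equation}
We call it \emph{adapted} if $Q_j\in U^*_{X_j}$ for $0\le j\le k$. Let
$$
L(Z,T,\bX)=\inf\Big(|T-(P_k-P_0)|_Z^\sigma+\sum_{j=1}^k|T_j|^\sigma_{X_j}\Big),
\qquad L(Z,\bX)=\inf_TL(Z,T,\bX),
$$
where the first infimum is taken over all adapted polygons, and is $\infty$ if
there are none.

\begin{thm}\label{Thm:Long}
Let $s>1$ and $h>0$. Assume either that $(\mathrm P_N)$ holds and $k\ge1$, or
that $(\mathrm T_N)$ holds and $k=2$. Then there are $C,c,\theta>0$, independent
of $k$, such that for $a_j\in\maclA_{s,h}(X_j)$,
\begin{equation}\label{Eq:Long}
|V(a_1\wpr\cdots\wpr a_k)(Z,T)|\le
C^ke^{-cE(Z,T)^{1/s}}e^{-cL(Z,\bX)^{1/s}}
\prod_{j=1}^ke^{-c\Delta(X_{j-1},X_j)^c}.
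\end{equation}
\end{thm}

By Lemma \ref{Lemma:Count}, the last factor is summable for every $c>0$:
\begin{equation}\label{Eq:Sum}
\sum_{X_1,\dots,X_k\in\{Z_\nu\}}\ \prod_{j=1}^ke^{-c\Delta(X_{j-1},X_j)^c}\le C^k.
\end{equation}

We prepare the proof of Theorem \ref{Thm:Long} with three lemmas. The first one
is the main step, and does not use temperance.

\begin{lemma}\label{Lemma:NonStat}
Let $s>1$ and $h>0$. Then for all $k\ge1$ and $a_j\in\maclA_{s,h}(X_j)$,
$$
|V(a_1\wpr\cdots\wpr a_k)(Z,T)|\le C^ke^{-cL(Z,T,\bX)^{1/s}}.
$$
\end{lemma}

\begin{proof}
\emph{Step 1: a linear form.} For $\bT=(T_0,\dots,T_k)$ and
$G\in\mascS(W^{k+1})$, let
\begin{align*}
\Psi(Q_0,\bT)&=\sigma(Q_0,T_0+\cdots+T_k-T)
+\frac12\sum_{1\le i<j\le k}\sigma(T_i,T_j),\\
\Lambda G&=|U_Z|^{-1}\int\Big(\int\widehat G(\bT)e^{i\Psi(Q_0,\bT)}\,d\bT\Big)dQ_0.
\end{align*}
The inner integral is a Schwartz function of $Q_0$. By \eqref{Eq:CCR}, the
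quantity to be estimated is $\Lambda F$, where
$$
F=\chi_Z\otimes a_1\otimes\cdots\otimes a_k .
$$
This function is supported in $K=U_{X_0}\times\cdots\times U_{X_k}$. If $G$ is
supported in $K$, then the inner integral vanishes for $Q_0\notin U_Z$, as is
seen by integrating first in $T_0$. Hence
\begin{equation}\label{Eq:LambdaBound}
|\Lambda G|\le\|G\|_A,\qquad\operatorname{supp}G\subseteq K.
\end{equation}

Let $\bQ=(Q_0,\dots,Q_k)$ be the function of $(Q_0,\bT)$ given by
\eqref{Eq:Midpoints}, and consider the affine subspace
$$
\Sigma=\{\,(\bQ,\bT)\,;\,Q_0\in W,\ T_0+\cdots+T_k=T\,\}
\subseteq W^{k+1}\times W^{k+1}.
$$
Any real affine function on $W^{k+1}\times W^{k+1}$ has the form
\begin{equation}\label{Eq:Affine}
f(\bY,\bT)=\lambda(\bY)+\sum_{j=0}^k\sigma(S_j,T_j),
\end{equation}
with $\lambda$ affine and $\bS=(S_0,\dots,S_k)\in W^{k+1}$. We claim that
\begin{equation}\label{Eq:Null}
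f=0\ \text{on }\Sigma\quad\Longrightarrow\quad
\Lambda(\lambda G-i\partial_{\bS}G)=0,\qquad G\in\mascS(W^{k+1}).
\end{equation}
In fact, the differential of $\Psi$ with respect to $T_j$ is $\sigma(Q_j,\cdo)$
for $0\le j\le k$. An integration by parts in $\bT$ therefore gives
$$
\Lambda(\lambda G-i\partial_{\bS}G)=|U_Z|^{-1}\int\Big(\int
f(\bQ,\bT)\widehat G(\bT)e^{i\Psi}\,d\bT\Big)dQ_0 .
$$
If $f$ vanishes on $\Sigma$, then $f(\bQ,\bT)=\sigma(S,T_0+\cdots+T_k-T)$ for
some $S\in W$. The inner integral is then a derivative of a Schwartz function of
$Q_0$, and \eqref{Eq:Null} follows.

\smallskip

\emph{Step 2: separation.} Let $0<R<L(Z,T,\bX)$. By the definition of $L$, the
open convex set
$$
\Omega=\Big\{(\bY,\bT)\,;\ \max_{0\le j\le k}|Y_j-X_j|_{X_j}<2r,\quad
\sum_{j=0}^k|T_j|^\sigma_{X_j}<R\Big\}
$$
does not meet $\Sigma$. By the Hahn--Banach theorem there is an affine function
\eqref{Eq:Affine} which vanishes on $\Sigma$, is positive on $\Omega$, and equals
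$1$ at the centre of $\Omega$. Since $\Omega$ is symmetric about its centre,
$|f-1|<1$ on $\Omega$. Consequently,
\begin{equation}\label{Eq:Separation}
\max_j|S_j|_{X_j}\le\frac1R,\qquad
\frac12\le\lambda\le\frac32\ \text{ on }K,\qquad
|\partial_{\bS}\lambda|\le\frac1{2rR}.
\end{equation}

\smallskip

\emph{Step 3: integration by parts.} By \eqref{Eq:Null} we have
$\Lambda G=i\Lambda(\partial_{\bS}(\lambda^{-1}G))$ when $G$ is supported in $K$.
Hence \eqref{Eq:LambdaBound} gives
$|\Lambda F|\le\|(\partial_{\bS}\circ\lambda^{-1})^mF\|_A$ for every $m\ge0$.
Since $\partial_{\bS}\lambda$ is constant, it follows by induction that
$$
(\partial_{\bS}\circ\lambda^{-1})^mF=\sum_{l=0}^mc_{m,l}\,
(\partial_{\bS}\lambda)^{m-l}\lambda^{l-2m}\,\partial_{\bS}^lF,
\qquad|c_{m,l}|\le\binom ml(2m)^{m-l}.
$$
On $[\frac12,\frac32]$ we may write $1/z=\int e^{i\tau z}\,d\mu(\tau)$ with a
fixed finite measure $\mu$. Multiplication by $e^{i\tau\lambda}$ preserves the
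$A$-norm. Thus $\|\lambda^{-1}G\|_A\le\|\mu\|\,\|G\|_A$ for $G$ supported in $K$.
Furthermore, \eqref{Eq:AtomA} and \eqref{Eq:Separation} give
$$
\|\partial_{\bS}^lF\|_A\le R^{-l}\sum_{l_0+\cdots+l_k=l}
\frac{l!}{l_0!\cdots l_k!}\prod_{j=0}^kC^{l_j+1}l_j!^s
\le R^{-l}(2C)^{k+l+1}l!^s,
$$
because the sum has at most $2^{k+l}$ terms and $l_0!\cdots l_k!\le l!$.
Altogether,
$$
|\Lambda F|\le C^k(Cm^s/R)^m,\qquad m\ge0.
$$
The result follows by taking $m$ as the integer part of $(R/(eC))^{1/s}$, and
letting $R$ increase to $L(Z,T,\bX)$. If $L(Z,T,\bX)=0$, then it follows
directly from \eqref{Eq:LambdaBound}.
\end{proof}

\begin{lemma}\label{Lemma:Geometry}
Let $g$ and $k$ be as in Theorem \ref{Thm:Long}, and let $1\le j\le k$. Then the
following is true, with constants independent of $k$ and $j$:
\begin{enumerate}
\item $\Delta(Z,X_j)\le C(k+L(Z,\bX))^M$;

\item $E(Z,T)\le C(k+L(Z,T,\bX))$ for some $\theta>0$;

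\item if $\omega\in\mascP^0_{Ns}(g)$ and $\ep>0$, then
$$
|\log\omega(X_j)-\log\omega(Z)|\le C_\ep+\ep\,(k+L(Z,\bX))^{1/s}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Take an adapted polygon, and let $R\ge k+\sum|T_j|^\sigma_{X_j}$. Since
$D(P_{j-1},P_j)\le C_0|T_j|^\sigma_{X_j}$, the hypothesis gives
$D(P_0,P_j)\le CR^N$ for all $j$. Hence each of the four steps in
$$
Q_0\ \to\ P_0\ \to\ \tfrac12(P_0+P_j)\ \to\ P_j\ \to\ Q_j
$$
has length at most $CR^N$, when it is measured by $g^\sigma$ at a suitable one of
its endpoints. This gives (3). Since $g$ is temperate by Lemma \ref{Lemma:Temp},
it also gives
\begin{equation}\label{Eq:MidDist}
|Q_j-Q_0|^\sigma_Z\le CR^M,
\end{equation}
and (1) follows by choosing $X'=Q_0$ and $P=Y'=Q_j$ in the definition of $\Delta$.

For (2) let $R=k+|T-(P_k-P_0)|^\sigma_Z+\sum|T_j|^\sigma_{X_j}$. Then
$$
|T|_Z^\sigma\le R+C_0D(P_0,P_k)\le CR^N.
$$
By \eqref{Eq:MidDist} we have $|Q_j-Q_0|_{Q_0}\le Ch_g(Z)R^M$. If the right-hand
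side is at most $r$, then all $g_{X_j}$ are uniformly comparable to $g_Z$, and
$|T|^\sigma_Z\le CR$. Otherwise $h_g(Z)^{-1/M}\le CR$. This gives (2) with
$\theta=1/M$.
\end{proof}

\begin{lemma}\label{Lemma:Neighbours}
Let $g$ be temperate, $s>1$ and $h>0$. Then for all $k\ge1$ and
$a_j\in\maclA_{s,h}(X_j)$,
$$
\|a_1\wpr\cdots\wpr a_k\|_A\le C^k\prod_{j=2}^ke^{-c\Delta(X_{j-1},X_j)^{1/s}}.
$$
\end{lemma}

\begin{proof}
First let $k=2$, and choose $N$ such that $(\mathrm T_N)$ holds. Since
$\|\fy_\nu\|_A\le C$, \eqref{Eq:Inversion} and Lemma \ref{Lemma:NonStat} give
$$
\|a_1\wpr a_2\|_A\le C\sum_\nu\int e^{-cL(Z_\nu,T,\bX)^{1/s}}\,d_{Z_\nu}T.
$$
By taking $P=P_1$ in the definition of $\Delta$ we get
$\Delta(X_1,X_2)\le L(Z_\nu,T,\bX)$. Together with Lemma \ref{Lemma:Geometry}
this shows that
$$
1+L(Z_\nu,T,\bX)\gtrsim\Delta(X_1,X_2)+(|T|^\sigma_{Z_\nu})^{1/N}
+\Delta(Z_\nu,X_1)^{1/M}.
$$
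The second term takes care of the integral. The third one takes care of the sum,
in view of Lemma \ref{Lemma:Count}. This proves the case $k=2$.

In general we group the factors into consecutive pairs in the two possible ways,
use that the $A$-norm is submultiplicative, and take the geometric mean of the
two estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Long}]
Since $|Va|\le\|a\|_A$, the left-hand side of \eqref{Eq:Long} is bounded by the
geometric mean of the right-hand sides in Lemmas \ref{Lemma:NonStat} and
\ref{Lemma:Neighbours}. With $L=L(Z,T,\bX)$ we have
$e^{-cL^{1/s}}\le e^{ck}e^{-c(k+L)^{1/s}}$, and Lemma \ref{Lemma:Geometry} gives
$$
k+L\gtrsim E(Z,T)+L(Z,\bX)+\Delta(Z,X_1)^{1/M}.
$$
Hence \eqref{Eq:Long} holds when $c$ is small enough.
\end{proof}

\section{Characterisation of the metrics which admit an exact calculus}\label{sec3}

In this section we prove Theorem \ref{Thm:Main1}. We begin with the sufficiency,
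for which we allow weights of infinite order. For such symbols the Weyl product
is defined by
\begin{equation}\label{Eq:Series}
a_1\wpr\cdots\wpr a_k=\sum_{\nu_1,\dots,\nu_k}
(\fy_{\nu_1}a_1)\wpr\cdots\wpr(\fy_{\nu_k}a_k).
\end{equation}
For temperate weights this is the usual product, by the continuity on bounded
sets recalled in Section \ref{sec1}.

\begin{thm}\label{Thm:Comp}
Let $s>1$. In the following cases the series \eqref{Eq:Series} converges
absolutely in $C^\infty(W)$, and the following is true:
\begin{enumerate}
\item if $(\mathrm T_N)$ holds and $\omega_1,\omega_2\in\mascP^0_{Ns}(g)$, then
$$
\Gamma_s^{(\omega_1)}(g)\wpr\Gamma_s^{(\omega_2)}(g)\subseteq
\Gamma^{(\omega_1\omega_2)}_{s|Ns}(g).
$$
Bounded sets are mapped into bounded sets of $\Gamma_{Ns}^{(\omega_1\omega_2)}(g)$,
and on bounded sets the product is continuous for the $C^\infty$ topology;

\item if $(\mathrm P_N)$ holds and $h>0$, then for all $k\ge1$,
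\begin{equation}\label{Eq:kFold}
|V(a_1\wpr\cdots\wpr a_k)(Z,T)|\le C^ke^{-cE(Z,T)^{1/s}}
\prod_{j=1}^k\|a_j\|_{s,h}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
We apply \eqref{Eq:Pieces} and \eqref{Eq:Long} to each term in \eqref{Eq:Series},
with $X_j=Z_{\nu_j}$. Terms with $L(Z,\bX)=\infty$ do not contribute to
$V(\cdo)(Z,T)$. For the other terms in (1), Lemma \ref{Lemma:Geometry} (3) gives
$$
\omega_1(X_1)\omega_2(X_2)e^{-cL(Z,\bX)^{1/s}}\lesssim\omega_1(Z)\omega_2(Z).
$$
By \eqref{Eq:Sum}, the sum of the moduli of the transforms of the terms is
therefore at most $C\omega_1(Z)\omega_2(Z)e^{-cE(Z,T)^{1/s}}$ in (1), and at most
the right-hand side of \eqref{Eq:kFold} in (2). The convergence follows from
\eqref{Eq:Inversion}, the symbol estimates from Lemma \ref{Lemma:STFT}, and the
continuity from dominated convergence.
\end{proof}

When $g$ is not known to be temperate, the inclusions in Theorem \ref{Thm:Main1}
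need an interpretation. We use a weak one, in which no continuity is assumed.

\begin{defn}\label{Def:Closed}
For classes $\mathscr B_1$ and $\mathscr B_2$ of bounded symbols as in Theorem
\ref{Thm:Main1}, the inclusion $\mathscr B_1\wpr\mathscr B_1\subseteq\mathscr B_2$
means that $\op(a)\mascS\subseteq L^2$ for every $a\in\mathscr B_1$, and that for
all $a,b\in\mathscr B_1$ there is a symbol $a\wpr b\in\mathscr B_2$ such that
\begin{equation}\label{Eq:WeakProd}
(\op(a\wpr b)u,v)=(\op(b)u,\op(\overline a)v),\qquad u,v\in\mascS(\rr d).
\end{equation}
\end{defn}

\begin{lemma}\label{Lemma:Baire}
If $S(1,g)\wpr S(1,g)\subseteq S(1,g)$, then the product is continuous on
$S(1,g)$. If $\Gamma_s(g)\wpr\Gamma_s(g)\subseteq\Gamma_t(g)$, then for every $h$
there are $C$ and $h'$ such that
$\|a\wpr b\|_{t,h'}\le C\|a\|_{s,h}\|b\|_{s,h}$.
\end{lemma}

\begin{proof}
Let $\mathscr B$ be the Fr\'echet space $S(1,g)$ in the first case, and the
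Banach space with norm $\|\cdo\|_{s,h}$ in the second. For fixed $u\in\mascS$,
the map $a\mapsto\op(a)u$ is continuous from $\mathscr B$ to $\mascS'$, and hence
to $L^2$ by the closed graph theorem. The right-hand side of \eqref{Eq:WeakProd}
is thus continuous on $\mathscr B\times\mathscr B$. In the first case the closed
graph theorem now shows that the product is separately continuous, and therefore
continuous.

In the second case, the sets $\{(a,b)\,;\,\|a\wpr b\|_{t,n}\le n\}$,
$n=1,2,\dots$, cover $\mathscr B\times\mathscr B$. They are closed, by
\eqref{Eq:WeakProd} and the Arzel\`a--Ascoli theorem. By Baire's theorem one of
them has an interior point, and the estimate follows by bilinearity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main1}]
By H\"ormander's theorem, Lemma \ref{Lemma:Temp} and Theorem \ref{Thm:Comp}, it
remains to prove that the inclusions imply the conditions on $g$.

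Let $\phi$ be a radial cutoff function on $\rr{2d}$, supported in the ball of
radius $r$, such that $\phi\ge0$, $\widehat\phi\ge0$ and $\phi(0)=1$. A multiple
of the convolution square of a non-negative radial cutoff has these properties.
Let $\phi_X$ be the function which is given by $\phi$ in $g_X$-orthonormal linear
coordinates. For $X,Y,Z\in W$, set
\begin{gather*}
R=1+|Y-Z|_X^\sigma+|Z-X|_Y^\sigma,\qquad \gamma=|X-Y|^\sigma_Z,\\
a=e_{2(Y-Z)}\,\phi_X(\cdo-X),\qquad b=e_{2(Z-X)}\,\phi_Y(\cdo-Y).
\end{gather*}
By \eqref{Eq:Slow}, the Leibniz rule and $R^m\le m!^se^{sR^{1/s}}$, there is a
fixed $h$ such that
\begin{equation}\label{Eq:TestNorms}
|a|^g_m+|b|^g_m\le C_mR^m,\qquad\|a\|_{s,h}+\|b\|_{s,h}\le Ce^{sR^{1/s}}.
\end{equation}
It follows from \eqref{Eq:CCR} that
$$
(e_Sf_1)\wpr(e_Tf_2)=e^{i\sigma(S,T)/2}\,e_{S+T}\cdot
\big(f_1(\cdo-T/2)\wpr f_2(\cdo+S/2)\big).
$$
Hence, up to a constant factor of modulus one,
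\begin{equation}\label{Eq:TestProd}
a\wpr b=e_{2(Y-X)}\,\Phi(\cdo-Z),\qquad\Phi=\phi_X\wpr\phi_Y .
\end{equation}
The function $\Phi$ is even, since $\phi_X$ and $\phi_Y$ are even. Let
$\kappa\ge1$ be such that $|S|_Y\le\kappa|S|^\sigma_X$ for all $S$. Then
\begin{equation}\label{Eq:PhiLower}
\Phi(0)=\int\widehat{\phi_X}(S)\,\phi_Y(S/2)\,dS\ge c\,\kappa^{-2d}.
\end{equation}
In fact, the integrand is non-negative, and on the set $|S|_X^\sigma\le c/\kappa$
we have $\phi_Y(S/2)\ge\frac12$ and $\widehat{\phi_X}(S)\,dS\ge c\,d_XS$.

Choose $S$ with $|S|_Z=r$ and $\sigma(S,Y-X)=r\gamma$. By \eqref{Eq:TestProd},
the restriction of $a\wpr b$ to the segment $Z+zS$, $|z|\le1$, is a unimodular
multiple of
$$
u(z)=e^{2ir\gamma z}\,\Phi(zS).
$$

Assume that $S(1,g)$ is closed under $\wpr$. Since $\Phi$ is even, Lemma
\ref{Lemma:Baire} and \eqref{Eq:TestNorms} give
$$
2r\gamma\,\Phi(0)=|u'(0)|\le CR^M.
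$$
If $Y\in U_X$, then we may take $\kappa=C_0$, and obtain $\gamma\le CR^M$. By
Lemma \ref{Lemma:Temp}, $g$ is temperate. This proves (1).

Assume instead that $\Gamma_s(g)\wpr\Gamma_s(g)\subseteq\Gamma_t(g)$. Then
$$
|u^{(m)}(z)|\le BC^mm!^t,\qquad|z|\le1,\quad B=Ce^{2sR^{1/s}}.
$$
Since $\Phi$ is even, $|u(z)|^2=u(z)\overline{u(-z)}e^{-4ir\gamma z}$. The
derivatives of $\chi(z)u(z)\overline{u(-z)}$ are bounded by $B^2C^{m+1}m!^t$.
By integrating by parts and optimising in $m$ we get
$$
\int\chi|u|^2\,dz\le CB^2e^{-c\gamma^{1/t}}.
$$
On the other hand, $u(0)=\Phi(0)\le B$ and $|u'|\le CB$, so the same integral is
at least $c\,\Phi(0)^3/B$. By taking logarithms and using \eqref{Eq:PhiLower} we
obtain
\begin{equation}\label{Eq:Necessary}
\gamma^{1/t}\le C(R^{1/s}+\log\kappa).
\end{equation}
We use this twice. For $Y\in U_X$ we take $\kappa=C_0$, and Lemma
\ref{Lemma:Temp} shows that $g$ is temperate. By \eqref{Eq:XYComp} we may then
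take $\kappa=CR^M$ for arbitrary $X,Y,Z$. Hence \eqref{Eq:Necessary} gives
$\gamma\le CR^{t/s}$, which is $(\mathrm T_{t/s})$.
\end{proof}

\section{The Wiener algebra property and one-parameter groups}\label{sec4}

In this section we assume $(\mathrm P_N)$ and prove Theorem \ref{Thm:Main2}. For
the first part we need to pass from operator norms to pointwise bounds.

\begin{lemma}\label{Lemma:Interp}
There is an $M$, depending only on $d$, such that for every integer $l\ge1$,
$$
\|a\|_{L^\infty}\le C_l\big(\ep^{-M}\|\op(a)\|+\ep^l\sup|a|^g_l\big),
\qquad a\in S(1,g),\quad0<\ep\le1.
$$
\end{lemma}

\begin{proof}
We estimate $a(Z)$. By the symplectic invariance of the Weyl calculus and
$h_g(Z)\le1$, we may assume that $Z=0$ and $|T|_Z\le|T|$
(cf. \cite[Theorem 18.5.9 and Lemma 18.6.4]{Ho}). Take $\psi\in C_0^\infty$,
supported in $|Y|\le r$, with integral $1$ and vanishing moments of orders
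$1,\dots,l-1$. Let $\psi^\ep=\ep^{-2d}\psi(\cdo/\ep)$. Taylor's formula and
\eqref{Eq:Slow} give
$$
\Big|a(0)-\int a\psi^\ep\,dY\Big|\le C_l\,\ep^l\sup|a|_l^g.
$$
The integral equals $(2\pi)^d\operatorname{Tr}(\op(a)\op(\psi^\ep))$. The trace
norm of $\op(\psi^\ep)$ is bounded by a fixed Schwartz seminorm of $\psi^\ep$,
and hence by $C_l\ep^{-M}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main2} (1)]
We may assume that $\|\op(a)\|\le1$. Then $\|I-\op(a)^*\op(a)\|\le q$ for some
$q\in(0,1)$, and
$$
\op(a)^{-1}=\sum_{k\ge0}\op(b_k),\qquad
b_k=(1-\overline a\wpr a)^{\wpr k}\wpr\overline a,\qquad\|\op(b_k)\|\le q^k.
$$
After expansion, $b_k$ is a sum of $2^k$ products with at most $2k+1$ factors $a$
or $\overline a$. By \eqref{Eq:kFold} there is a $B\ge1$ such that
\begin{equation}\label{Eq:bkLarge}
|Vb_k(Z,T)|\le B^{k+1}e^{-cE(Z,T)^{1/s}}.
\end{equation}
In particular $|b_k|_l^g\le C_lB^k$, where $B$ does not depend on $l$. First
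choose $\ep_0<1$ such that $q\ep_0^{-M}<1$, and then $l$ such that $B\ep_0^l<1$.
Lemma \ref{Lemma:Interp} with $\ep=\ep_0^k$ gives
\begin{equation}\label{Eq:bkSmall}
|Vb_k(Z,T)|\le\|b_k\|_{L^\infty}\le Cq_1^k
\end{equation}
for some $q_1<1$. Hence $b=\sum b_k$ converges uniformly, and
$\op(b)=\op(a)^{-1}$.

Let $\eta\in(0,1)$ satisfy $B^\eta q_1^{1-\eta}<1$. We multiply the power $\eta$
of \eqref{Eq:bkLarge} by the power $1-\eta$ of \eqref{Eq:bkSmall}, and sum over
$k$. This gives $|Vb|\le Ce^{-c\eta E^{1/s}}$, and Lemma \ref{Lemma:STFT} shows
that $b\in\Gamma_{s|Ns}(g)$.

For $n\times n$ matrices we replace $\overline a$ by the adjoint matrix. Each
entry of a product of $k$ matrices is a sum of $n^{k-1}$ scalar products, so the
same proof applies.
\end{proof}

\begin{rem}\label{Rem:SharpInverse}
Under the Weyl product we have
$$
\begin{pmatrix}1&-a&0\\0&1&-b\\0&0&1\end{pmatrix}^{-1}=
\begin{pmatrix}1&a&a\wpr b\\0&1&b\\0&0&1\end{pmatrix}.
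$$
Hence, if the inverses of all invertible $3\times3$ systems with symbols in
$\Gamma_s(g)$ have symbols in $\Gamma_t(g)$, then $(\mathrm T_{t/s})$ holds by
Theorem \ref{Thm:Main1}. The index $Ns$ is thus optimal for systems whenever $N$
is the least exponent in the triangle condition.
\end{rem}

In \cite{BoCh,ACT} the groups are obtained from an evolution equation. Theorem
\ref{Thm:Long} allows us to sum the exponential series directly.

\begin{proof}[Proof of Theorem \ref{Thm:Main2} (2)]
For $n\ge1$ let
$$
\omega_n=\min(\max(\omega,1/n),n),\qquad
\ell_n=\sum_\nu\fy_\nu\log\omega_n(Z_\nu).
$$
The increments of $\log\omega_n$ are dominated by those of $\log\omega$. Hence
the conditions in Definition \ref{Def:Weights} hold for $\omega_n$ uniformly in
$n$. The symbol $\ell_n$ is real and belongs to $\Gamma_s(g)$. By
\eqref{Eq:kFold}, the series
$$
a_{\tau,n}=\sum_{k\ge0}\frac{\tau^k}{k!}\,\ell_n^{\wpr k}
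$$
converges in $\Gamma_{Ns}(g)$. Its sum is the symbol of $e^{\tau\op(\ell_n)}$.
Thus it is real, and
\begin{equation}\label{Eq:Groupn}
a_{\tau,n}\wpr a_{\tau',n}=a_{\tau+\tau',n}.
\end{equation}

To get estimates which are uniform in $n$, we fix $Z$ and write
\begin{equation}\label{Eq:Recentre}
a_{\tau,n}=\omega_n(Z)^\tau\sum_{k\ge0}\frac{\tau^k}{k!}
\sum_{\nu_1,\dots,\nu_k}f_{\nu_1}\wpr\cdots\wpr f_{\nu_k},\qquad
f_\nu=\fy_\nu\cdot(\ell_n-\log\omega_n(Z)).
\end{equation}
Since $\omega$ is $g$-continuous,
$$
f_\nu\in C\big(1+|\log\omega(Z_\nu)-\log\omega(Z)|\big)\maclA_{s,h}(Z_\nu),
$$
with $C$ and $h$ independent of $n$, $\nu$ and $Z$. Apply $V(\cdo)(Z,T)$ to the
double series in \eqref{Eq:Recentre}. The term $k=0$ is bounded by
$Ce^{-cE(Z,T)^{1/s}}$, because $E\le1+2|T|_Z^\sigma$. By \eqref{Eq:Long},
\eqref{Eq:Sum} and Lemma \ref{Lemma:Geometry} (3), the moduli of the terms with a
given $k\ge1$ add up to at most
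$$
e^{-cE(Z,T)^{1/s}}\,\frac{(C|\tau|)^k}{k!}\,
\sup_{z\ge0}\,(C_\ep+\ep k+\ep z)^ke^{-cz}.
$$
Here $z$ stands for $L(Z,\bX)^{1/s}$, and $C$ and $c$ do not depend on $\ep$.
Since $y^k/k!\le(\ep/c)^ke^{cy/\ep}$ for $y\ge0$, this is at most
$$
e^{-cE(Z,T)^{1/s}}\,e^{cC_\ep/\ep}\,\big(Ce^c|\tau|\ep/c\big)^k,
$$
which is summable in $k$ when $\ep$ is small. Consequently,
\begin{equation}\label{Eq:GroupEst}
|Va_{\tau,n}(Z,T)|\le C_\tau\,\omega_n(Z)^\tau e^{-cE(Z,T)^{1/s}}
\end{equation}
uniformly in $n$.

For fixed $Z$, each term in \eqref{Eq:Recentre} is independent of $n$ when $n$ is
large, and the majorants above do not depend on $n$. By \eqref{Eq:Inversion} and
dominated convergence, $a_{\tau,n}$ has a limit $a_\tau$ in $C^\infty(W)$. The
limit satisfies \eqref{Eq:GroupEst} with $\omega$ in place of $\omega_n$. Hence
$a_\tau\in\Gamma^{(\omega^\tau)}_{s|Ns}(g)$ by Lemma \ref{Lemma:STFT}.

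Finally, by \eqref{Eq:GroupEst} the sequence $a_{\tau,n}$ is bounded in
$\Gamma_{Ns}^{(\vartheta)}(g)$, where
$\vartheta=\max(\omega,1/\omega)^{|\tau|}\in\mascP^0_{N^2s}(g)$. Theorem
\ref{Thm:Comp} (1), with $Ns$ in place of $s$, allows us to pass to the limit in
\eqref{Eq:Groupn}.
\end{proof}

\section{Lifting of modulation spaces adapted to the metric}\label{sec5}

In this section we apply Theorem \ref{Thm:Main2} to liftings, following the
scheme in \cite{GrTo,ACT}. We assume $(\mathrm P_N)$, fix $t>N^3$, and let
$s=t/N^3$. For $N=1$ any $t>1$ is allowed. For $N>1$ we do not claim that this
range is optimal.

Let $\Pi_\nu=\op(\fy_\nu)$. For $u\in L^2(\rr d)$, $0<p<\infty$ and
$\omega\in\mascP^0_t(g)$, set
$$
\|u\|_{p,\omega}=\Big(\sum_\nu\omega(Z_\nu)^p\,\|\Pi_\nu u\|_{L^2}^p\Big)^{1/p}.
$$
Let $\maclH$ be the space of all $u$ for which all these quantities are finite,
with the topology they define. The modulation space $M^p_{(\omega)}(g)$ is the
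completion of $\maclH$ under $\|\cdo\|_{p,\omega}$. For $p=2$ and temperate
$\omega$ this is the construction of Sobolev spaces in \cite{BoCh}. As a
counterpart of the Toeplitz operator with symbol $\omega$ we take
$$
\operatorname{Tp}_g(\omega)=\sum_\nu\omega(Z_\nu)\,\Pi_\nu^2 .
$$

\begin{thm}\label{Thm:Lift}
Let $\omega,\omega_0\in\mascP^0_t(g)$ and $0<p<\infty$, and let $a_\tau$ be the
group constructed for $\omega$ in Section \ref{sec4}. Then $\op(a_1)$ and
$\operatorname{Tp}_g(\omega)$ are bijective on $\maclH$, and extend to
isomorphisms from $M^p_{(\omega_0)}(g)$ onto $M^p_{(\omega_0/\omega)}(g)$. The
inverse of $\op(a_1)$ is $\op(a_{-1})$.
\end{thm}

The operators of infinite order are defined by the following lemma.

\begin{lemma}\label{Lemma:Cont}
The following is true:
\begin{enumerate}
\item $\|u\|_{2,1}\asymp\|u\|_{L^2}$, and $\maclH$ is dense in $L^2$;

\item if $\omega,\omega_0\in\mascP^0_t(g)$, $a\in\Gamma^{(\omega)}_t(g)$ and
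$u\in\maclH$, then $\op(a)u=\sum_\nu\op(\fy_\nu a)u$ converges in $L^2$, and
$$
\|\op(a)u\|_{p,\omega_0/\omega}\le C\|u\|_{p,\omega_0},
$$
uniformly for $a$ in bounded sets. If $a_n\to a$ in $C^\infty$ within such a set,
then $\op(a_n)u\to\op(a)u$ in $\maclH$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be the matrix with entries $G_{\mu\nu}=e^{-c\Delta(Z_\mu,Z_\nu)^{1/t}}$.
By Lemma \ref{Lemma:Count}, for every $c>0$ it is bounded on $\ell^p$ with any
weight from $\mascP^0_t(g)$. This follows from Schur's test when $p\ge1$, and
from the $p$-triangle inequality when $p<1$. By Lemma \ref{Lemma:Neighbours},
\begin{equation}\label{Eq:PiPi}
\|\Pi_\mu\Pi_\nu\|\le CG_{\mu\nu}.
\end{equation}

(1) By \eqref{Eq:PiPi}, $\maclH$ contains the ranges of all $\Pi_\nu$. It is dense
because $\sum\Pi_\nu=I$ weakly. By \eqref{Eq:Long} and \eqref{Eq:Sum}, all
subseries of $\sum\fy_\mu\wpr\fy_\nu=1$ lie in one bounded subset of
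$\Gamma_{Ns}(g)$. The corresponding series of operators therefore converge weakly.
By the same estimates, the subseries with $\Delta(Z_\mu,Z_\nu)>R$ tends to zero
in $S(1,g)$ as $R\to\infty$. For large $R$, Lemma \ref{Lemma:Count} now gives
$$
\tfrac12\|u\|_{L^2}^2\le\sum_{\Delta(Z_\mu,Z_\nu)\le R}
\|\Pi_\mu u\|_{L^2}\|\Pi_\nu u\|_{L^2}\le C\|u\|^2_{2,1}
=C(\operatorname{Tp}_g(1)u,u)\lesssim\|u\|_{L^2}^2 .
$$

(2) By the proof of (1), $\operatorname{Tp}_g(1)$ is invertible on $L^2$ and has
its symbol in $\Gamma_{Ns}(g)$. By Theorem \ref{Thm:Main2} its inverse is $\op(b)$
with $b\in\Gamma_t(g)$. Hence, with weak convergence,
$$
u=\sum_\lambda\sum_{\nu'}\op(\fy_{\nu'}b)\,\Pi_\lambda\,(\Pi_\lambda u).
$$
Let $w_\lambda=\|\Pi_\lambda u\|_{L^2}$. Lemma \ref{Lemma:Neighbours}, with index
$t$ and three or four factors, gives
$$
\|\op(\fy_\nu a)u\|_{L^2}\le C\omega(Z_\nu)(G^2w)_\nu,\qquad
\|\Pi_\mu\op(\fy_\nu a)u\|_{L^2}\le CG_{\mu\nu}\,\omega(Z_\nu)(G^2w)_\nu .
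$$
The assertions follow from the boundedness of $G$ and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Lift}]
Let $A_\tau=\op(a_\tau)$ and $A_{\tau,n}=\op(a_{\tau,n})$. By
\eqref{Eq:GroupEst} and Lemma \ref{Lemma:Cont}, for each $\tau$ the operators
$A_{\tau,n}$ are equicontinuous on $\maclH$ and converge pointwise to $A_\tau$.
Hence $A_\tau$ is symmetric, and $A_\tau A_{\tau'}=A_{\tau+\tau'}$ by
\eqref{Eq:Groupn}. By applying Lemma \ref{Lemma:Cont} to $a_{\pm\tau}$ we get
\begin{equation}\label{Eq:LiftEst}
\|A_\tau u\|_{p,\omega_0/\omega^\tau}\asymp\|u\|_{p,\omega_0},
\end{equation}
which proves the assertions on $\op(a_1)$.

By \eqref{Eq:PiPi}, the operators $\operatorname{Tp}_g(\omega_n)$ are also
equicontinuous on $\maclH$, and converge pointwise to $\operatorname{Tp}_g(\omega)$.
The symbol of $A_{-1/2,n}\operatorname{Tp}_g(\omega_n)A_{-1/2,n}$ is
$$
\sum_{\mu,\nu,\lambda}\omega_n(Z_\nu)\,
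(\fy_\mu a_{-1/2,n})\wpr\fy_\nu\wpr\fy_\nu\wpr(\fy_\lambda a_{-1/2,n}).
$$
We apply \eqref{Eq:Long}, \eqref{Eq:Sum} and Lemma \ref{Lemma:Geometry} (3) with
$k=4$ and index $Ns$. The weights cancel, and these symbols form a bounded
sequence in $\Gamma_{N^2s}(g)$. By passing to a convergent subsequence we obtain
$f\in\Gamma_{N^2s}(g)$ such that
$\op(f)=A_{-1/2}\operatorname{Tp}_g(\omega)A_{-1/2}$ on $\maclH$. By
\eqref{Eq:LiftEst} and Lemma \ref{Lemma:Cont} (1),
$$
(\op(f)u,u)=\|A_{-1/2}u\|^2_{2,\omega^{1/2}}\asymp\|u\|^2_{L^2},
\qquad u\in\maclH.
$$
Thus $\op(f)$ is invertible on $L^2$, and by Theorem \ref{Thm:Main2} the symbol
of the inverse belongs to $\Gamma_{N^3s}(g)=\Gamma_t(g)$. By Lemma
\ref{Lemma:Cont}, $\op(f)$ is bijective on $\maclH$ and preserves each of its
quasi-norms up to equivalence. The result now follows from \eqref{Eq:LiftEst} and
$\operatorname{Tp}_g(\omega)=A_{1/2}\op(f)A_{1/2}$.
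\end{proof}

\section{Examples on sharp Gevrey indices}\label{sec6}

In this section we compute the exponents for the standard calculi, and exhibit
variable metrics for which there is no loss.

\begin{prop}\label{Prop:Table}
Let $g$ and $N$ be as in one of the rows of \eqref{Eq:Table}. Then
$(\mathrm P_N)$ holds, and $(\mathrm T_{N'})$ fails for $N'<N$. In particular, if
$s,t>1$, then $\Gamma_s(g)\wpr\Gamma_s(g)\subseteq\Gamma_t(g)$ if and only if
$t\ge Ns$.
\end{prop}

\begin{proof}
Let $P_j=(x_j,\xi_j)$ and $R=k+\sum D(P_{j-1},P_j)$. Below, $e$ is a unit vector
and $\lambda\to\infty$.

\emph{The $(\rho,\delta)$ classes.} Here
$$
D\big((x,\xi),(y,\eta)\big)\asymp\langle\xi+\eta\rangle^\rho|x-y|
+\langle\xi+\eta\rangle^{-\delta}|\xi-\eta|.
$$
With $\Xi=\max\langle\xi_j\rangle$ we get $\sum|x_j-x_{j-1}|\lesssim R$ and
$\sum|\xi_j-\xi_{j-1}|\lesssim R\,\Xi^\delta$. If $\Xi^{1-\delta}\ge CR$ with $C$
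large, then $\langle\xi\rangle\asymp\Xi$ on the convex hull of the $\xi_j$, and
$D(P_0,P_k)\lesssim R$. Otherwise
$$
D(P_0,P_k)\lesssim R\,\Xi^\rho+R\,\Xi^\delta\lesssim R^{1+\rho/(1-\delta)}.
$$
For the triangle $(0,\lambda^{1/(1-\delta)}e)$, $(0,0)$, $(\lambda e,0)$ we have
$R\asymp\lambda$ and $D(P_0,P_2)\asymp\lambda^{1+\rho/(1-\delta)}$.

\emph{The SG class.} Here
$$
D\big((x,\xi),(y,\eta)\big)\asymp\langle\xi+\eta\rangle|x-y|
+\langle x+y\rangle|\xi-\eta|.
$$
This is comparable to the sum of the function $D$ for $(\rho,\delta)=(1,0)$ and
of the same function with position and frequency interchanged. Hence
$(\mathrm P_2)$ holds. For the triangle $(0,\lambda e)$, $(0,0)$, $(\lambda e,0)$
we have $R\asymp\lambda$ and $D(P_0,P_2)\asymp\lambda^2$.

\emph{The Shubin classes.} With $u=|P-Q|$ and $v=|P+Q|$ we have
$D(P,Q)\asymp u+uv^\rho$. The odd map $F(P)=|P|^{(\rho-1)/2}P$ satisfies the
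standard estimate
$$
|F(P)-F(Q)|\asymp(|P|+|Q|)^{(\rho-1)/2}|P-Q|.
$$
Let $\Theta(P)=F(P)\otimes F(P)$. Then
$$
|\Theta(P)-\Theta(Q)|\asymp|F(P)-F(Q)|\,|F(P)+F(Q)|
\asymp(u+v)^{\rho-1}uv\lesssim D(P,Q).
$$
By summing the increments of $P$ and $\Theta(P)$ along the polygon we get, for
$(P,Q)=(P_0,P_k)$,
$$
u\lesssim R\quad\text{and}\quad(u+v)^{\rho-1}uv\lesssim R.
$$
If $u\le v$, then $uv^\rho\lesssim R$. If $v\le u$, then $u^\rho v\lesssim R$, and
$$
uv^\rho=(u^\rho v)^\rho\,u^{1-\rho^2}\lesssim R^{1+\rho-\rho^2}.
$$
For the triangle $\lambda e$, $-\lambda e$, $-(\lambda+\lambda^{1-\rho})e$ we have
$R\asymp\lambda$ and $D(P_0,P_2)\asymp\lambda^{1+\rho(1-\rho)}$.
\end{proof}

\begin{example}
Suppose that $g$ is feasible and $|T|^\sigma_X\asymp|q'(X)T|$, where
$q\colon W\to\rr n$ is a polynomial map of degree at most two. The midpoint rule
is exact for $q'$, so $D(P,Q)\asymp|q(P)-q(Q)|$ and $(\mathrm P_1)$ holds. For
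every $s>1$, $\Gamma_s(g)$ is then an algebra which is closed under inversion,
and each weight in $\mascP_s^0(g)$ has a one-parameter group without loss of
regularity. The choice $q(X)=(X,X\otimes X)$ gives the Shubin metric
$\langle X\rangle^{-2}|dX|^2$. For $d=1$, the choice $q(x,\xi)=(x,\xi-x^2)$ gives
the symplectic metric $dx^2+(d\xi-2x\,dx)^2$.
\end{example}

\begin{prop}\label{Prop:Isotropic}
Let $s>1$, and let $g=w(X)^{-2}|dX|^2$ be feasible. Then $\Gamma_s(g)$ is an
algebra under the Weyl product, if and only if $w\asymp1$ or
$w\asymp\langle X\rangle$.
\end{prop}

\begin{proof}
The sufficiency follows from Proposition \ref{Prop:Table}. Conversely, $w\ge1$ by
the uncertainty principle. Theorem \ref{Thm:Main1} and \eqref{Eq:ThreePoint} with
$X=0$ give
$$
w(Z)|Y|\le C\big(1+w(0)|Y-Z|+w(Y)|Z|\big).
$$
By fixing $Y\ne0$ we get $w(Z)\lesssim\langle Z\rangle$. If $w(Y)/|Y|\to0$ along
some sequence which tends to infinity, then division by $|Y|$ gives
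$w(Z)\le Cw(0)$ for all $Z$. Otherwise $w(Y)\gtrsim\langle Y\rangle$, and the
result follows.
\end{proof}

\end{document}
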